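\documentclass[preprint,prd,aps,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{\Large \bf Reversal of the temperature-slope stability rule for ghost-free higher-curvature black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slope of the temperature $T(r_h)$ decides the thermodynamic stability of a black hole in the usual way only if the Wald entropy $S_W$ grows with the horizon radius. Hao and Wang showed that it does on regular ghost-free Lovelock exteriors, and asked whether any admissible branch has $S_W'<0$. We prove that such branches exist in every dimension $D\geq5$. They occur for spherical black holes of small charge in $R+\alpha R^2$ gravity with a Maxwell field, for every $\alpha>0$ and with flat or AdS asymptotics. The same holds for any analytic $f(R)$ with $f'>0$ and $f''>0$ whose $f'$ can fall below an explicit threshold. These black holes have regular exteriors, positive mass, temperature and entropy, and no growing spherical mode. Their heat capacity is positive although $T'(r_h)<0$. In this class of theories, both $D\geq5$ and a nonzero charge are necessary. We also extend the Lovelock no-reversal result to all theories with an algebraic mass function, including charged ones, and give a closed-form reversed vacuum branch in four dimensions with $f''<0$.
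\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Much of the phase structure of black holes is read from the temperature as a function of the horizon radius. In the Hawking--Page transition \cite{HP} and in the small/large transition of charged AdS black holes \cite{CEJM,KM}, rising segments of $T(r_h)$ are locally stable and falling segments are unstable. The same assignment underlies the classification of black holes by winding numbers \cite{WLM}. It relies on the entropy being an increasing function of $r_h$, which is automatic for the area law but not for the Wald entropy \cite{Wald}.

Hao and Wang \cite{HW} examined this point using the off-shell free energy \cite{York}, whose Hessian is $H=S_W'T'$. They called the sign of $S_W'$ the entropy orientation. They showed that it is positive on ghost-free, branch-regular Lovelock exteriors, for a quasi-topological regular black hole, and for constant-curvature $f(R)$ black holes with $f'>0$. They left open whether some regular ghost-free branch has $T>0$, $S_W\geq0$ and $S_W'<0$. Elsewhere, branches with $S_W'<0$ are discarded as unphysical \cite{KJM}.

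Several numerical solutions bear on this question, because at positive temperature $S_W'$ has the sign of $M'(r_h)$. The mass decreases with $r_h$ on the non-Schwarzschild branch of Einstein--Weyl gravity \cite{LPPS}, but that theory has a spin-two ghost. It also decreases on a short branch in dilatonic Gauss--Bonnet gravity, which is radially unstable \cite{Torii}. In charged Einsteinian cubic gravity, Frassino and Rocha \cite{FR} found pairs of black holes with equal mass and charge, which points to a negatively oriented segment. There the smaller black hole has negative heat capacity, and ghosts have been found on the neutral black holes of that theory \cite{DFT}. We know of no earlier proof that a negatively oriented branch can be regular, ghost-free and stable.

In this paper we give such a proof for $f(R)$ gravity coupled to a Maxwell field. For $D\geq5$ the Maxwell stress tensor has a trace, which lowers $f'(R)$ near the horizon. At fixed charge and low temperature this effect is so strong that the horizon area grows while the Wald entropy decreases. The branch is constructed by deforming the dilaton black holes of Refs.~\cite{GM,HS}, whose Brans--Dicke form is due to Cai and Myung \cite{CM}. The idea that a dilaton mass has little effect on a small black hole goes back to Refs.~\cite{GH,HH}. The dilaton black holes do not themselves solve the $f(R)$ equations, and the deformation is singular at infinity. Our task is to prove that the deformed solutions exist and to control the derivatives of their thermodynamic quantities.

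Section~\ref{sec:general} recalls the Hessian criterion and extends the Lovelock no-reversal result. Section~\ref{sec:fR} sets up the $f(R)$ theory, excludes reversal for traceless sources, and solves the small-charge limit. Section~\ref{sec:construction} constructs the reversed branch and ends with the main result, Theorem~\ref{thm:main}. We conclude in Section~\ref{sec:conclusions}. Appendix~\ref{app} contains the closed-form example.

\section{Entropy orientation in higher-curvature gravity}
\label{sec:general}

\subsection{Hessian criterion and admissible branches}

Throughout, the charge, the cosmological constant and all couplings are held fixed along a branch, so that $dM=T\,dS_W$. For a bath at temperature $T_0$, the off-shell free energy $G_{\rm off}=M-T_0S_W$ has derivative $(T-T_0)S_W'$. At equilibrium, its Hessian and the heat capacity are \cite{HW}
\begin{equation}
H=S_W'(r_h)\,T'(r_h),\qquad C_Q=T\,\frac{S_W'(r_h)}{T'(r_h)} .
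\end{equation}
We call a branch \emph{reversed} if $S_W'(r_h)<0$. Following Ref.~\cite{HW}, we call it \emph{admissible} if $T>0$, $S_W\geq0$, and each solution is regular on and outside the horizon and approaches a ghost-free vacuum.

\subsection{Theories with an algebraic mass function}

We first identify a large class of theories in which reversal is impossible. Suppose the static solutions take the form
\begin{equation}
ds^2=-h(r)dt^2+\frac{dr^2}{h(r)}+r^2d\Sigma^2,\qquad {\cal M}\bigl(r,h(r)\bigr)=M ,
\label{eq:massfunction}
\end{equation}
where ${\cal M}$ is a fixed $C^2$ function on an open subset of the $(r,h)$ plane. This is the case in general quasi-topological gravity, polynomial or not, whose thermodynamics was derived by Borissova \cite{Bor}. For charged Lovelock black holes with Lovelock polynomial $\Upsilon$,
\begin{equation}
{\cal M}\propto r^{D-1}\,\Upsilon\!\left(\frac{k-h}{r^2}\right)+\frac{q^2}{r^{D-3}} .
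\end{equation}
The ghost-free condition, $\Upsilon'>0$ at the vacuum, becomes $\partial_h{\cal M}<0$ at large $r$. We say that an exterior is regular if $h$ is $C^1$ on $[r_h,\infty)$ and its graph lies in the domain of ${\cal M}$.

Along such an exterior,
\begin{equation}
\partial_r{\cal M}+h'\,\partial_h{\cal M}=0 .
\label{eq:level}
\end{equation}
Together with $T=h'(r_h)/4\pi>0$ and the first law, this gives $S_W'=-4\pi\,\partial_h{\cal M}(r_h,0)$, as in Ref.~\cite{Bor}. The argument of Ref.~\cite{HW} is that $h'$ diverges where $\partial_h{\cal M}$ changes sign. For charged black holes, or for general ${\cal M}$, this need not happen, since $\partial_r{\cal M}$ may vanish at the same point. We therefore argue with the whole branch.

Suppose that $S_W'<0$ at some radius. Then $M'=TS_W'<0$ on an interval of radii, so the corresponding masses fill an interval. On each of these exteriors, $\partial_h{\cal M}$ is positive at the horizon and negative far away, so it vanishes somewhere. By \eqref{eq:level}, $\partial_r{\cal M}$ vanishes there too. Every mass in the interval is thus a critical value of ${\cal M}$. This contradicts Sard's theorem \cite{Sard}, by which the critical values of a $C^2$ function of two variables have measure zero. We have proved the following.

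\begin{theorem}
\label{thm:mass}
Let a branch of the form \eqref{eq:massfunction}, defined for an interval of $r_h$, have regular exteriors, $T>0$, and $\partial_h{\cal M}<0$ at large $r$. Then $S_W'\geq0$ on the whole branch.
\end{theorem}

The proof uses neither the horizon geometry nor the form of ${\cal M}$. A reversed branch must be sought in a theory whose static equations do not integrate to \eqref{eq:massfunction}.

\section{Charged black holes in $f(R)$ gravity}
\label{sec:fR}

\subsection{Action and field equations}

Consider, in $D\geq4$ dimensions,
\begin{equation}
I=\frac{1}{16\pi G}\int d^Dx\sqrt{-g}\,\bigl[f(R)-{\cal F}_{\mu\nu}{\cal F}^{\mu\nu}\bigr].
\label{eq:action}
\end{equation}
We assume that $f$ is real analytic on an open interval ${\cal J}$ containing a flat or AdS vacuum $R_0$, with
\begin{equation}
f'>0,\quad f''>0\quad\text{on }{\cal J},\qquad
f'(R_0)=1,\qquad R_0=\frac D2 f(R_0)\equiv\frac{2D\Lambda}{D-2}\leq0 .
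\label{eq:assumptions}
\end{equation}
The inequalities on $f'$ and $f''$ are the standard conditions for the absence of ghosts and tachyons \cite{review}. The condition $f'(R_0)=1$ normalizes $G$. The basic example is
\begin{equation}
f(R)=R-2\Lambda+\alpha(R-R_0)^2,\qquad \alpha>0,\quad \Lambda\leq0 ,
\label{eq:quadratic}
\end{equation}
with ${\cal J}=(R_0-1/(2\alpha),\infty)$, on which $f'$ takes all positive values.

We abbreviate
\begin{equation}
n=D-2,\qquad p=D-3,\qquad \kappa=\frac{n+1}{n},\qquad b=\frac{n-2}{n}.
\end{equation}
Set $F=f'(R)=e^\chi$ and $\hat g_{\mu\nu}=e^{2\chi/n}g_{\mu\nu}$. Since $f''\neq0$, the field equations are equivalent to those of the Einstein-frame Lagrangian \cite{Whitt,review}
\begin{equation}
\hat R-\kappa(\partial\chi)^2-V(\chi)-e^{-b\chi}{\cal F}^2,\qquad
V=F^{-D/n}W(F),\quad W=FR-f .
\label{eq:einstein}
\end{equation}
All kinetic terms have the healthy sign on every background with $R\in{\cal J}$. From $dW/dF=R$ one finds
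\begin{equation}
V(0)=2\Lambda,\qquad V_\chi(0)=0,\qquad V_{\chi\chi}(0)=\frac{1}{f''(R_0)}-\frac{2R_0}{n}>0 .
\label{eq:Vvac}
\end{equation}
The function $W$ is convex, so $W\geq2\Lambda[1+(D/n)(F-1)]\geq2\Lambda F^{D/n}$, where the last step is Bernoulli's inequality. Hence $V\geq2\Lambda$ everywhere.

For static, spherical, electrically charged solutions we write
\begin{equation}
d\hat s^2=-\sigma^2N\,dt^2+\frac{dr^2}{N}+r^2d\Omega_n^2,\qquad
Q=\frac{\sqrt{2np}\;\Omega_n}{8\pi G}\,q .
\label{eq:ansatz}
\end{equation}
The areal radius is a good coordinate on the exterior, because \eqref{eq:einstein} obeys the null energy condition. Define
\begin{equation}
U=V+\frac{np\,q^2e^{b\chi}}{r^{2n}},\qquad K=p\,r^{n-2}-\frac{r^nU}{n},\qquad
A=\sigma r^nN,\qquad \Pi=A\chi' .
\end{equation}
Primes on the fields denote $d/dr$. Once the Maxwell equation is solved, the remaining equations are
\begin{equation}
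\sigma'=\frac{\kappa}{n}\,r\chi'^2\sigma,\qquad
(\sigma r^pN)'=\sigma K,\qquad
\Pi'=\frac{\sigma r^nU_\chi}{2\kappa}.
\label{eq:eom}
\end{equation}
The last two combine into
\begin{equation}
r^pN(r\chi')'+Kr\chi'=\frac{r^nU_\chi}{2\kappa}.
\label{eq:scalar}
\end{equation}
We also introduce the mass function $m(r)$, which satisfies
\begin{equation}
N=N_\Lambda-\frac{m}{r^p},\qquad N_\Lambda=1-\frac{2\Lambda r^2}{n(n+1)},\qquad
m'=\frac{r^n}{n}\bigl(\kappa N\chi'^2+U-2\Lambda\bigr)\geq0 .
\label{eq:m}
\end{equation}

A nondegenerate horizon is specified by data $(r_0,\chi_0)$ with $K_0\equiv K(r_0,\chi_0)>0$. We impose $N(r_0)=0$, $\chi(r_0)=\chi_0$ and $\sigma(r_0)=1$. Then \eqref{eq:eom} becomes the fixed-point equation
\begin{equation}
\chi'(r)=\frac{\int_{r_0}^r\sigma s^nU_\chi\,ds}{2\kappa r\int_{r_0}^r\sigma K\,ds},
\end{equation}
in which $\chi$ and $\sigma$ are expressed through integrals involving $\chi'$. For bounded holomorphic $\chi'$ on a disc $|r-r_0|<\delta$, the right side is a constant plus a map of size and Lipschitz constant $O(\delta)$. It is therefore a contraction for small $\delta$. This standard construction (see, e.g., Ref.~\cite{BFM}) gives a unique local solution, analytic in $r$, in the data and in the couplings.

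\subsection{Thermodynamics and linearized equations}

The horizon radius $r_h$ is measured with the metric $g_{\mu\nu}$ of \eqref{eq:action}, to which the Maxwell field couples minimally. The Wald entropy is $f'(R)/4G$ times the horizon area in this metric. With time normalized at infinity,
\begin{equation}
r_h=r_0e^{-\chi_0/n},\qquad S_W=\frac{\Omega_nr_0^n}{4G},\qquad
T=\frac{K_0}{4\pi r_0^p\,\sigma_\infty},\qquad M=\frac{n\Omega_n}{16\pi G}\,m_\infty .
\label{eq:thermo}
\end{equation}
The last formula requires $\chi$ to decay fast enough, which we verify in Section~\ref{subsec:existence}.

Let a dot denote the variation, at fixed $r$ and $q$, along a family of solutions. Put $u=\dot\chi$ and $w=\sigma r^p\dot N=-\sigma\dot m$. Varying the equation for $m'$ gives $w'=-(2\kappa/n)(\Pi u)'$. At the horizon $\Pi=0$ and $w=-K_0\dot r_0$, so
\begin{equation}
\sigma\dot m=K_0\dot r_0+\frac{2\kappa}{n}\,\Pi u .
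\label{eq:firstintegral}
\end{equation}
We now vary \eqref{eq:scalar}, insert \eqref{eq:firstintegral}, and use \eqref{eq:scalar} once more in the term $\Pi(r\chi')'u$. The result is
\begin{align}
&(Au')'-{\cal V}u=K_0\dot r_0\,(r\chi')',
\label{eq:linear}\\
&{\cal V}=\sigma\left[\frac{r^nU_{\chi\chi}}{2\kappa}+\frac2n\,r^{n+1}\chi'U_\chi-\frac{2\kappa}{n}\,Kr^2\chi'^2\right].
\label{eq:potential}
\end{align}
In particular, $u_1\equiv\partial\chi/\partial\chi_0$ at fixed $r_0$ solves the homogeneous equation, with $u_1(r_0)=1$.

\subsection{Traceless sources}

Suppose that $D=4$ or $Q=0$, so that $U_\chi=V_\chi$. We adapt Sudarsky's no-hair argument \cite{Sud}; related results for $f(R)$ gravity are in Refs.~\cite{Whitt,Canate}. By \eqref{eq:eom}, the function $E=\sigma(\kappa N\chi'^2-V+2\Lambda)$ obeys
\begin{equation}
E'=-\frac{\kappa\sigma\chi'^2}{r}\bigl[(n+1)N+j(r)\bigr],\qquad
j=p-\frac{2\Lambda r^2}{n}-\frac{pq^2}{r^{2p}} .
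\end{equation}
The function $j$ is nondecreasing, and $j(r_0)\geq K_0r_0^{2-n}>0$ because $V\geq2\Lambda$. Thus $E$ starts at $E(r_0)\leq0$ and decreases wherever $\chi'\neq0$.

If the solution approaches the vacuum, then $\chi\to0$, $\sigma$ is bounded and $N=O(r^2)$. Since $\chi$ converges, $r\chi'\to0$ along some sequence of radii, and $E\to0$ along that sequence. This forces $\chi\equiv0$.

\begin{theorem}
\label{thm:nohair}
Assume \eqref{eq:assumptions} and $(D-4)Q=0$. Every nondegenerate black hole \eqref{eq:ansatz} that approaches the vacuum and has $R\in{\cal J}$ on and outside the horizon has $R\equiv R_0$. Its entropy obeys the area law, and $S_W'>0$.
\end{theorem}

\subsection{The small-charge limit}
\label{subsec:limit}

From now on $D\geq5$ and $Q\neq0$. Define
\begin{equation}
\beta=\frac{D-4}{5D-14},\qquad \gamma=b\beta,\qquad \tau=p-n\gamma .
\label{eq:exponents}
\end{equation}
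These constants satisfy $0<\gamma<\beta<1/5$, $\tau>1$, and
\begin{equation}
4\kappa p\beta=nb(1-\gamma).
\label{eq:identity}
\end{equation}
Let $\ell$ be the length defined by $q^2=(1-\gamma)\ell^{2p}$. Measuring $r$ in units of $\ell$ sets $q^2=1-\gamma$ and multiplies $V$ and $\Lambda$ by $\epsilon=\ell^2$. We keep the symbols $V$ and $\Lambda$ for the rescaled quantities. The limit $Q\to0$ is then $\epsilon\to0$.

At $\epsilon=0$ the solutions are the dilaton black holes \cite{GM,HS,CM}. In terms of a coordinate $y$ that decreases from $y_0\in(0,1)$ at the horizon to $0$ at infinity, they read
\begin{equation}
r^p=\frac{a(1-y)^\gamma}{y},\qquad \chi=c+2\beta\ln(1-y),\qquad
N=\frac{J^2(y_0-y)}{y_0(1-y)},\qquad \frac{\sigma}{\sigma_\infty}=\frac{(1-y)^{1-\gamma}}{J},
\label{eq:seed}
\end{equation}
where $J=1-(1-\gamma)y$ and $a^2=y_0e^{bc}$. Equations \eqref{eq:eom} can be checked from \eqref{eq:identity} and
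\begin{equation}
\frac{d\ln r}{dy}=-\frac{J}{py(1-y)},\qquad r\chi'=\frac{2\beta py}{J},\qquad
\frac{e^{b\chi}}{r^{2p}}=\frac{y^2}{y_0}.
\end{equation}
The two constants are related to the horizon data by
\begin{equation}
y_0=e^{b\chi_0}r_0^{-2p},\qquad c(r_0,\chi_0)=\chi_0-2\beta\ln(1-y_0),\qquad \frac{\partial c}{\partial\chi_0}>1 .
\label{eq:c}
\end{equation}
Differentiating \eqref{eq:seed} with respect to $\chi_0$ at fixed $r$ and $r_0$ gives, with $J_0=J(y_0)$,
\begin{equation}
u_1=1+\frac{2\gamma J_0}{1-y_0}\left(\frac{y_0}{J_0}-\frac yJ\right).
\label{eq:u1}
\end{equation}
Since $y/J$ increases with $y$, we have $u_1\geq1$ and $u_1'>0$.

The solutions with $\chi\to0$ at infinity have $c=0$. We label them by $z=1-y_0\in(0,1)$. Then $e^{\chi_0}=z^{2\beta}$, and \eqref{eq:thermo} gives
\begin{equation}
r_0^p=\frac{z^\gamma}{\sqrt{1-z}},\qquad
r_h^p=\frac{z^{-\beta}}{\sqrt{1-z}},\qquad
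\left(\frac{4\pi T}{p}\right)^p=z^\tau\sqrt{1-z}.
\label{eq:limit}
\end{equation}
The entropy increases with $z$. The radius $r_h$ has a single minimum at $z_*$, and the temperature a single maximum at $z_T$, where
\begin{equation}
z_*=\frac{2\beta}{2\beta+1}=\frac{2(D-4)}{7D-22}\;<\;z_T=\frac{2\tau}{2\tau+1}.
\label{eq:zstar}
\end{equation}
The segment $z<z_*$ is therefore reversed and has positive heat capacity. However, no $f$ satisfying \eqref{eq:assumptions} has $V=0$, and for any $\epsilon>0$ the potential dominates at large $r$. It remains to show that this segment survives.

\section{Construction of the reversed branch}
\label{sec:construction}

Fix a compact interval ${\cal I}\subset(0,1)$ such that $z^{2\beta}\in f'({\cal J})$ for all $z\in{\cal I}$. For every $\epsilon$, the first equation of \eqref{eq:limit} defines $r_0$ as a function of $z$. We will find $\chi_0$ by imposing $\chi=0$ at a finite radius and sending that radius to infinity.

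\subsection{Horizon data and exterior estimates}
\label{subsec:estimates}

By \eqref{eq:Vvac} there is $\chi_1\in(0,1]$, independent of $\epsilon$, such that on $[-\chi_1,0]$
\begin{equation}
V_\chi\leq0,\qquad V_{\chi\chi}\geq|V_\chi|,\qquad 0\leq V-2\Lambda\leq|\chi||V_\chi| ,
\label{eq:Vbounds}
\end{equation}
and $|V_\chi|$ is at least a positive constant times $\epsilon|\chi|$. Let ${\cal B}$ be the compact set of horizon data with $z\in{\cal I}$ and $|c(r_0,\chi_0)|\leq\eta$. We fix $\eta\in(0,\chi_1/4]$ so small that, on ${\cal B}$, $\chi_0<0$ and $[\chi_0,\eta]$ lies in the domain of $V$.

On any bounded range of $r$, the solutions and their variations converge to those of \eqref{eq:seed} as $\epsilon\to0$, uniformly on ${\cal B}$. In particular, $K_0>0$ and $\chi'(r_0)>0$ for small $\epsilon$. For each datum, let $(r_0,r_*)$ be the largest interval on which the solution exists with
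\begin{equation}
N>0,\qquad \chi<0,\qquad \chi'>0 .
\end{equation}
Below, $C$ denotes constants that are independent of the datum and of $\epsilon$.

We claim that there is a radius $L>1$ such that, for all small $\epsilon\geq0$ and $L\leq r<r_*$,
\begin{equation}
\sigma,\,m\leq C,\qquad N\geq\frac{N_\Lambda}{2},\qquad \chi'\leq\frac{C}{r^nN_\Lambda},\qquad
\int_L^{r_*}\bigl(r^n|V_\chi|+|(r\chi')'|\bigr)dr\leq C .
\label{eq:apriori}
\end{equation}
At $\epsilon=0$, the functions $\sigma$, $\Pi$ and $m$ are bounded by one constant $C_0$, and $\chi-c=O(r^{-p})$. For large $L$, and then small $\epsilon$, their values at $L$ are thus at most $2C_0$, and $\chi(L)>-\chi_1$. Hence \eqref{eq:Vbounds} applies on $[L,r_*)$.

As long as $\sigma\leq4C_0$ and $N\geq N_\Lambda/2$, the scalar equation gives
\begin{equation}
\Pi'+\frac{\sigma r^n|V_\chi|}{2\kappa}=\frac{bnp\,q^2}{2\kappa}\,\frac{\sigma e^{b\chi}}{r^n}\leq\frac{C}{r^n}.
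\label{eq:flux}
\end{equation}
Because $\Pi>0$ and $\sigma\geq1$, integrating \eqref{eq:flux} bounds both $\Pi$ and $\int r^n|V_\chi|\,dr$. The bound on $\chi'=\Pi/A$ follows. Equations \eqref{eq:eom}, \eqref{eq:m} and \eqref{eq:Vbounds} then give
\begin{equation}
(\ln\sigma)'\leq Cr^{1-2n},\qquad m'\leq Cr^{-n}+|\chi|\,r^n|V_\chi| .
\label{eq:tails}
\end{equation}
None of these constants depends on $L$. For large $L$ we therefore obtain $\sigma\leq3C_0$ and $m/r^p\leq1/4$. These improve the two assumed bounds, which must then hold up to $r_*$.

Finally, $|K|\leq Cr^{n-2}N_\Lambda+r^n|V_\chi|$, so \eqref{eq:scalar} gives $|(r\chi')'|\leq C(r^{-n}+r^n|V_\chi|)$. This proves \eqref{eq:apriori}. It also shows that if $r_*$ is finite, the solution is regular there and either $\chi$ or $\chi'$ vanishes.

\subsection{A positive solution of the linearized equation}

We next show that, after increasing $L$ and decreasing $\epsilon$ if necessary,
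\begin{equation}
u_1\geq\frac12\quad\text{on }[r_0,r_*),\qquad
u_1(r)\geq\frac12u_1(s)\quad\text{for }L\leq s\leq r<r_* .
\label{eq:positive}
\end{equation}
The Maxwell contributions to the first two terms of \eqref{eq:potential} are positive. By \eqref{eq:Vbounds}, the contributions of $V$ to these two terms have a nonnegative sum once $r\chi'\leq n/(4\kappa)$, which holds beyond a large $L$. In the third term, $K\leq Cr^{n-2}N_\Lambda$. Thus
\begin{equation}
{\cal V}\geq-Cr^{-n},\qquad A\geq r^n/2\qquad\text{on }[L,r_*).
\end{equation}

By \eqref{eq:u1} and continuity, for small $\epsilon$ we have $u_1\geq1/2$ on $[r_0,L]$, with $u_1(L)>1$ and $u_1'(L)>0$. While $u_1>0$, the function $\zeta=Au_1'/u_1$ obeys $\zeta'={\cal V}-\zeta^2/A$. It is positive at $L$, and $\zeta'\geq-(C+2)r^{-n}$ whenever $-1\leq\zeta\leq0$. If $(C+2)L^{-p}<1$, it cannot reach $-1$. Hence $(\ln u_1)'\geq-2r^{-n}$, and integration gives \eqref{eq:positive}.

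\subsection{Existence of the exterior}
\label{subsec:existence}

Now take $\epsilon>0$. Let ${\cal A}\subset{\cal B}$ be the set of data for which $r_*$ is finite and $\chi(r_*)=0$. For such data $\Pi'(r_*)>0$, because $V_\chi(0)=0$. Since $\Pi>0$ before $r_*$, it follows that $\Pi(r_*)>0$. The zero of $\chi$ is therefore transversal, ${\cal A}$ is open in ${\cal B}$, and
\begin{equation}
\frac{\partial r_*}{\partial\chi_0}=-\frac{u_1(r_*)}{\chi'(r_*)}<0\qquad\text{on }{\cal A}.
\label{eq:monotone}
\end{equation}

For small $\epsilon$ the edge $c=\eta$ of ${\cal B}$ lies in ${\cal A}$, because there the field $\chi$ of \eqref{eq:seed} crosses zero at a bounded radius. The edge $c=-\eta$ is disjoint from ${\cal A}$. To see this, use \eqref{eq:apriori} to fix $s\geq L$ such that $\chi$ increases by less than $\eta/2$ between $s$ and $r_*$. For small $\epsilon$ we have $\chi<-\eta/2$ on $[r_0,s]$, so $\chi$ cannot reach zero.

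For each $r_0$, consider the largest interval of $\chi_0$ in ${\cal A}$ that contains the edge $c=\eta$, and call its lower endpoint $X(r_0)$. This endpoint is not in ${\cal A}$. By \eqref{eq:monotone}, $r_*$ increases to a limit $r_\infty\leq\infty$ as $\chi_0\downarrow X$. By \eqref{eq:apriori}, the solution with $\chi_0=X$ is regular up to $r_\infty$, with $\chi\leq0$ and $\Pi\geq0$. At an interior zero of $\Pi$ we would have $\chi'=0$ and $\Pi'=0$, and hence
\begin{equation}
\Pi''=\frac{\sigma r^n}{2\kappa}\,\partial_rU_\chi<0 ,
\end{equation}
which contradicts $\Pi\geq0$. So $\Pi>0$. If $r_\infty$ were finite, then $\chi(r_\infty)=0$ and $X$ would belong to ${\cal A}$. Therefore $r_\infty=\infty$: the solution with $\chi_0=X(r_0)$ is global and satisfies \eqref{eq:apriori} and \eqref{eq:positive} with $r_*=\infty$.

The integral bound in \eqref{eq:apriori} now gives $\int^\infty r^n|\chi|\,dr<\infty$. Since $|\chi|$ is decreasing, $\chi=o(r^{-n-1})$. By \eqref{eq:flux}, $\Pi$ has a limit. This limit is zero, since otherwise $\chi'$ would be bounded below by a positive multiple of $r^{-n-2}$. Both $\sigma$ and $m$ have finite limits, and $m_\infty\geq m(r_0)>0$.

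The solution thus approaches the vacuum. The conformal factor tends to one too quickly to affect the mass term, so $g$ and $\hat g$ have the same mass $M>0$. The factor is analytic and bounded between positive constants, so $g$ is regular on and outside the horizon.

\subsection{Differentiability of the branch and the first law}

The entropy orientation involves derivatives along the branch, so convergence of the solutions alone is not enough. For each large $r_c$, the interval used above contains exactly one value $\chi_0=X_{r_c}(r_0)$ with $r_*=r_c$. By \eqref{eq:monotone} and the openness of ${\cal A}$, it is a smooth function of $r_0$. It decreases to $X(r_0)$ as $r_c\to\infty$.

Along this family, $u=\partial\chi/\partial r_0$ solves \eqref{eq:linear} with $\dot r_0=1$ and $u(r_c)=0$. Since $A(r_0)=0$, variation of parameters gives
\begin{equation}
u(r)=-K_0u_1(r)\int_r^{r_c}\frac{B(s)\,ds}{A(s)u_1(s)^2},\qquad
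B(s)=\int_{r_0}^su_1\,(r\chi')'\,dr .
\label{eq:green}
\end{equation}
The integrand is regular at the horizon. From $\chi(r_0)=X_{r_c}$, the first equation of \eqref{eq:eom} integrated by parts, and \eqref{eq:firstintegral}, we obtain
\begin{subequations}
\label{eq:derivatives}
\begin{align}
\frac{dX_{r_c}}{dr_0}&=\chi'(r_0)+u(r_0),\\
\frac{d\ln\sigma(r_c)}{dr_0}&=-\frac{\kappa}{n}\,r_0\chi'(r_0)\bigl[\chi'(r_0)+2u(r_0)\bigr]-\frac{2\kappa}{n}\int_{r_0}^{r_c}(r\chi')'u\,dr,\\
\frac{dm(r_c)}{dr_0}&=\frac{K_0}{\sigma(r_c)} .
\label{eq:dm}
\end{align}
\end{subequations}

For $s\geq L$, the estimates \eqref{eq:apriori} and \eqref{eq:positive} imply
\begin{equation}
|B(s)|\leq Cu_1(s),\qquad |u(s)|\leq Cs^{-p},\qquad |\chi(s)|\leq Cs^{-p}.
\label{eq:uniform}
\end{equation}
The region $r>s$ therefore contributes $O(s^{-p})$ to $u(r_0)$ and to the integral in \eqref{eq:derivatives}. By \eqref{eq:tails}, the same is true of $\ln\sigma(r_c)$ and $m(r_c)$. These tail bounds are uniform in $r_c$, $r_0$ and $\epsilon$, while on $[r_0,s]$ all quantities depend continuously on the data and on $\epsilon$. We can now take two limits.

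First let $r_c\to\infty$. The right sides of \eqref{eq:derivatives} are uniformly bounded and converge for each $r_0$. By dominated convergence, the equations hold for $r_c=\infty$ after integration over $r_0$. Then $X$ is continuous, so the right sides are continuous. Thus $X$, $\sigma_\infty$ and $m_\infty$ are $C^1$ functions that obey \eqref{eq:derivatives}. With \eqref{eq:thermo}, equation \eqref{eq:dm} is exactly $dM=T\,dS_W$.

Next let $\epsilon\to0$. At fixed $s$, $\chi(s)$ approaches the value in \eqref{eq:seed} for the same data, which is $c+O(s^{-p})$. Since $|\chi(s)|\leq Cs^{-p}$ and $s$ is arbitrary, $c(r_0,X)\to0$ uniformly. By \eqref{eq:c}, $X\to2\beta\ln z$ uniformly. Consequently $\sigma_\infty$ and the right sides of \eqref{eq:derivatives} converge uniformly to their values on the explicit family $c=0$. That family also obeys \eqref{eq:green} and \eqref{eq:derivatives} with $r_c=\infty$, because its variation $u$ vanishes at infinity. Hence $X$ and $\sigma_\infty$ converge in $C^1({\cal I})$, and by \eqref{eq:thermo} so do $r_h$ and $T$.

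\subsection{Radial stability}

Allow $N$, $\sigma$ and $\chi$ to depend on time, at fixed charge. Time derivatives of $\chi$ enter the first two equations of \eqref{eq:eom} only quadratically. The $tr$ Einstein equation is $\partial_tN=-(2\kappa/n)rN\chi'\partial_t\chi$. For a mode $\delta\chi=u(r)e^{-i\omega t}$ with $\omega\neq0$, it gives \eqref{eq:firstintegral} without the constant term. The scalar equation then becomes
\begin{equation}
-(Au')'+{\cal V}u=\omega^2\frac{r^n}{\sigma N}\,u .
\end{equation}
By \eqref{eq:positive}, $u_1$ is a positive zero-frequency solution on the whole exterior. The standard ground-state substitution gives, for compactly supported $u$,
\begin{equation}
\int_{r_0}^\infty\bigl(A|u'|^2+{\cal V}|u|^2\bigr)dr=\int_{r_0}^\infty Au_1^2\left|\left(\frac{u}{u_1}\right)'\right|^2dr\geq0 .
\end{equation}
The operator with the normalizable (Friedrichs) boundary condition is therefore nonnegative. Thus $\omega^2\geq0$, and no spherical mode grows exponentially.

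\subsection{Entropy orientation and branch admissibility}

Collecting the results of this section and restoring $\ell$, we have proved the following.

\begin{theorem}
\label{thm:main}
Let $D\geq5$, let $f$ be analytic and satisfy \eqref{eq:assumptions}, and let $\beta,\gamma,\tau$ be given by \eqref{eq:exponents}. Let ${\cal I}\subset(0,1)$ be a compact interval on which $z^{2\beta}\in f'({\cal J})$. There is $Q_*>0$ such that, for each $0<|Q|<Q_*$, the theory \eqref{eq:action} has a $C^1$ branch of static spherical black holes of charge $Q$, labelled by $z\in{\cal I}$, with the following properties.
\begin{enumerate}
\item Each solution approaches the vacuum $R_0$. On and outside the horizon it is analytic, with $f'(R)>0$ and $f''(R)>0$.
\item $M$, $T$ and $S_W$ are positive, and $dM=T\,dS_W$.
\item There is no exponentially growing spherical mode.
\item The entropy is $S_W=(\Omega_n\ell^n/4G)\,[z^\gamma/\sqrt{1-z}\,]^{n/p}$, and as $Q\to0$,
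\begin{equation}
\frac{r_h}{\ell}\to\left[\frac{z^{-\beta}}{\sqrt{1-z}}\right]^{1/p},\qquad
\ell\,T\to\frac{p}{4\pi}\left[z^\tau\sqrt{1-z}\right]^{1/p}\qquad\text{in }C^1({\cal I}).
\end{equation}
\end{enumerate}
In particular, suppose that
\begin{equation}
\inf_{\cal J}f'<F_*\equiv\left[\frac{2(D-4)}{7D-22}\right]^{\frac{2(D-4)}{5D-14}} .
\label{eq:threshold}
\end{equation}
Then ${\cal I}$ can be chosen inside $(0,z_*)$, and for all sufficiently small $Q\neq0$ the whole branch satisfies
\begin{equation}
S_W'(r_h)<0,\qquad T'(r_h)<0,\qquad H>0,\qquad C_Q>0 .
\end{equation}
\end{theorem}

The last statement holds because $F_*=z_*^{2\beta}$ and, on a compact subinterval of $(0,z_*)$, the limiting derivatives obey $dr_h/dz<0$, $dT/dz>0$ and $dS_W/dz>0$ strictly. The quadratic theory \eqref{eq:quadratic} satisfies \eqref{eq:threshold} for every $\alpha>0$ and $\Lambda\leq0$.

As an example, take \eqref{eq:quadratic} in $D=5$. For small charge,
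\begin{equation}
S_W=\frac{\pi^2\ell^3}{2G}\frac{z^{1/22}}{(1-z)^{3/4}},\qquad
r_h\simeq\frac{\ell}{z^{1/22}(1-z)^{1/4}},\qquad
T\simeq\frac{z^{21/22}(1-z)^{1/4}}{2\pi\ell}.
\end{equation}
Here $z_*=2/13$, $z_T=42/53$ and $F_*=(2/13)^{2/11}\approx0.71$. Table~\ref{tab} lists the three segments. The slope rule would call the first one unstable, although it consists of local minima of $G_{\rm off}$.

\begin{table}[htbp]
\caption{Signs along the five-dimensional branch. They hold on compact subintervals of each range for sufficiently small charge.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Range & $S_W'(r_h)$ & $T'(r_h)$ & $H$, $C_Q$ & Slope rule\\
\hline
$0<z<2/13$ & $-$ & $-$ & $+$ & fails\\
$2/13<z<42/53$ & $+$ & $+$ & $+$ & holds\\
$42/53<z<1$ & $+$ & $-$ & $-$ & holds
\end{tabular}
\end{ruledtabular}
\end{table}

The orientation changes here in a different way than in Lovelock gravity, where $S_W'$ must pass through zero at a degenerate solution. If ${\cal I}$ contains $z_*$ in its interior, then for small charge $r_h$ has a minimum along the branch while $S_W$ keeps increasing. So $S_W'$ changes sign through infinity, at a regular black hole with finite positive heat capacity. On the two sides of the minimum there are black holes with equal charge and horizon area but different masses.

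\section{Conclusions}
\label{sec:conclusions}

Regularity and the absence of ghosts do not protect the temperature-slope rule. In every $D\geq5$, quadratic $f(R)$ gravity with a Maxwell field has reversed branches that meet all the admissibility conditions of Ref.~\cite{HW}. This answers the question posed there. The branches also have positive mass, positive heat capacity and no growing spherical mode, and the theory is ghost-free throughout their exteriors. Theorems~\ref{thm:mass} and \ref{thm:nohair} show where reversal remains impossible: in theories with an algebraic mass function, and in convex $f(R)$--Maxwell theories with $D=4$ or $Q=0$.

The orientation depends on the metric used to measure the horizon. On our branches the entropy decreases with $r_h$ but increases with the Einstein-frame radius $r_0$, whereas the signs of $H$ and $C_Q$ are the same in both frames. A negative $S_W'$ is thus not by itself a sign of pathology.

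The result has several limits. The proof gives no numerical value for $Q_*$ and does not reach the extremal endpoint. We have not studied nonspherical perturbations or global thermodynamic dominance. The reversal also needs a finite change in $f'$, so it is not visible in an expansion in small $\alpha$. It would be interesting to find the largest charge at which it persists, and whether nonconformal matter produces it in four dimensions with $f''>0$.

\appendix

\section{A closed-form four-dimensional example}
\label{app}

If one allows $f''<0$, hyperbolic horizons and mixed boundary conditions, reversal occurs in four-dimensional vacuum $f(R)$ gravity. We use the hairy black holes of Refs.~\cite{Anabalon,FLW} and rewrite the scalar theory as an $f(R)$ theory, as was done for supergravity potentials in Ref.~\cite{LLW}. With the AdS radius set to one, define $f$ parametrically for $F>0$ by
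\begin{equation}
R=-\frac{12}{7}\bigl(4F^{3/4}+3F^{5/2}\bigr),\qquad
f=\frac{6}{49}\bigl(5-24F^{7/4}-30F^{7/2}\bigr).
\end{equation}
Then $R$ is strictly decreasing in $F$, and $df/dR=F>0$, so the theory is ghost-free. The potential in \eqref{eq:einstein} is
\begin{equation}
V=-\frac{6}{49}\bigl(5F^{-2}+32F^{-1/4}+12F^{3/2}\bigr).
\end{equation}
At the vacuum $F=1$ the scalar has squared mass $-2$, above the Breitenlohner--Freedman bound $-9/4$ \cite{BF}. This is the potential of Ref.~\cite{FLW} with their parameters $\mu=1/7$, $\alpha=0$ and $\phi=-\sqrt3\,\chi$. Its solution with a compact hyperbolic horizon is
\begin{equation}
d\hat s^2=-h\,dt^2+\frac{d\rho^2}{h}+\rho^2x^{8/7}d\Sigma_{-1}^2,\qquad
h=x^{-1/7}\bigl(\rho^2x^{9/7}-1\bigr),\qquad F=x^{-4/7},
\end{equation}
where $x=1+a/\rho$ and $g=\hat g/F$. For every real $a$, the function $\rho^2x^{9/7}=\rho^{5/7}(\rho+a)^{9/7}$ increases from $0$ to $\infty$ on $\rho>\max(0,-a)$. There is thus one simple horizon, with a regular exterior.

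In terms of $r=\rho x^{4/7}$, the scalar behaves as $\chi=c_1/r+c_2/r^2+\cdots$, with $c_1=-4a/7$ and $c_2=-c_1^2/8$. All members of the family therefore obey the same AdS-invariant boundary condition \cite{HM}. At the horizon $\rho=x^{-9/14}$, which gives $r_h^2=x^{3/7}$ and $a=r_h^{5/3}-r_h^{-3}$. With $\Sigma$ the area of $d\Sigma_{-1}^2$, and the mass read from $h=r^2-1+a/(7r)+\cdots$, we find
\begin{equation}
S_W=\frac{\Sigma}{4G}\,r_h^{-2/3},\qquad
T=\frac{5r_h^{7/3}+9r_h^{-7/3}}{28\pi},\qquad
M=\frac{\Sigma}{56\pi G}\bigl(r_h^{-3}-r_h^{5/3}\bigr).
\end{equation}
These satisfy $dM=T\,dS_W$, and $T>0$, $S_W>0$, $S_W'<0$ for all $r_h>0$. For $r_h<(9/5)^{3/14}$ the temperature slope is negative and $H>0$. For larger $r_h$ the slope is positive and $H<0$. Both halves of the slope rule are therefore reversed on this branch. We make no claim about its dynamical stability.

\end{document}
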